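\documentclass[leqno,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{setspace}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}

\theoremstyle{definition}
\newtheorem{ex}[thm]{\it Example}
\newtheorem{rem}[thm]{\it Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\ap}{Ap}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mac}[1]{^{\langle #1\rangle}}

\title{Numerical semigroups with $\nu^2\geq m$ or $\nu^3\geq 10m$ satisfy Wilf's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\onehalfspacing

\maketitle

\begin{abstract}
\noindent
We prove Wilf's conjecture for every numerical semigroup whose embedding dimension $\nu$ and multiplicity $m$ satisfy $\nu^2\geq m$ or $\nu^3\geq 10m$.
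This improves on the linear conditions $2\nu\geq m$ of Sammartano and $3\nu\geq m$ of Eliahou.
Together with the known case $\nu\leq 4$, it gives the conjecture for $m\leq 25$.
\end{abstract}

\section*{Introduction}

If $g_1<\dots<g_\nu$ are coprime positive integers, all but finitely many natural numbers are sums of copies of them.
The \emph{Frobenius problem} asks for the largest integer $f$ that is not such a sum; see \cite{RA} for its history.

The sums form a numerical semigroup $S$, and one may try to bound $f$ by other invariants of $S$.
The best known problem of this kind goes back to Wilf \cite{Wi}.

\begin{que}\label{conj}
Suppose that $S$ has $\nu(S)$ minimal generators and $n(S)$ elements smaller than its Frobenius number $f(S)$.
Does the inequality $f(S)+1\leq n(S)\nu(S)$ always hold?
\end{que}

A positive answer is expected; \cite{De} surveys the evidence.
One line of work compares $\nu$ with the multiplicity $m=g_1$.
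Sammartano \cite{Sa} settled the case $2\nu\geq m$.
Eliahou settled the case $3\nu\geq m$ in \cite{El2}, and in \cite{El3} the case $4\nu\geq m$ when $m$ divides $f+1$.
For larger $\rho=\lceil m/\nu\rceil$, the conjecture is proved in \cite{MS} and \cite{CMM} when $m$ exceeds a threshold of order $\rho^4$ and an arithmetic condition holds;
these results reach multiplicities of order $\nu^{4/3}$.
The conjecture is also known for $f+1\leq 3m$ \cite{El1} and, by computer, for $m\leq 19$ \cite{BGOW,KS}.
Very recently Svoray \cite{Sv} proved it for $\nu=4$ and showed that it has at most finitely many counterexamples.
His bounds on a counterexample, such as $(f+m)/m<2^{10^{127}}$, are out of reach of computation, so the problem is now to exclude these possible exceptions.

Here we show that there is no exception with
\[ m\leq \max\{\nu^2,\ \nu^3/10\} \]
(cf. Theorem \ref{main}).
No arithmetic hypothesis is needed.
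The inequality is strict in this range when $6\leq\nu<m$, as predicted in \cite[Question 8]{MS}.
We deduce the conjecture for $m\leq 25$ and for $5\nu\geq m$ (cf. Corollary \ref{small}), and we lower the threshold above from order $\rho^4$ to order $\rho^{3/2}$ (cf. Corollary \ref{ratio}).
Question \ref{conj} in full remains open.

Several of our tools are borrowed.
The representation of the Ap\'ery set by a downset, and the idea of summing along its coordinate lines, are due to Zhai \cite{Zh}.
The boundary sum $B$ of Section 2 appears in \cite[Section 2.2]{Sv}.
Macaulay's theorem was first applied to the conjecture in \cite{El1}, and Lemma \ref{split} extends the inequalities between depths used in \cite{El2}.
The new ingredient is a lower bound for $n\nu-f-1$ in which Ap\'ery elements of degree at most two cost nothing, and the cost of any other element is bounded in terms of the number of distinct generators in it (cf. Proposition \ref{key}).

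For general facts on numerical semigroups we refer to \cite{RG}.

\section{Preliminaries}

We write $\N=\{0,1,2,\dots\}$.
A \emph{numerical semigroup} is a cofinite additive submonoid $S$ of $\N$; we assume $S\neq\N$.
Its minimal generators are $g_1<\dots<g_\nu$, where $\nu$ is the \emph{embedding dimension} and $m=g_1$ is the \emph{multiplicity}.
The \emph{Frobenius number} $f$ is the largest integer outside $S$, and $c=f+1$ is the \emph{conductor}.
We put
\[ d=\nu-1,\qquad n=|S\cap[0,f]|,\qquad W=n\nu-c, \]
so that Wilf's conjecture reads $W\geq 0$.
The following cases are known. The last one will be used only in Corollary \ref{small}.

\begin{prop}\label{known}
We have $W\geq 0$ in each of these cases:
\begin{itemize}
\item[(i)] $\nu\leq 3$ \emph{(\cite{FGH})};
\item[(ii)] $m\leq 18$ \emph{(\cite{BGOW})};
\item[(iii)] $\nu=4$ \emph{(\cite{Sv}, Theorem A)}.
\end{itemize}
\end{prop}

The \emph{Ap\'ery set} $\ap(S)=\{s\in S: s-m\notin S\}$ contains exactly one element of each class modulo $m$, namely the least one in $S$.
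Its maximum is $c+m-1$.
Let $e_1,\dots,e_d$ be the unit vectors of $\N^d$.
The \emph{weight} and the \emph{degree} of $x\in\N^d$ are
\[ w(x)=x_1g_2+\dots+x_dg_\nu,\qquad |x|=x_1+\dots+x_d. \]
For each element of $\ap(S)$ take the lexicographically least vector having that weight, and let $T$ be the set of these $m$ vectors.
It contains $0,e_1,\dots,e_d$, and its weights are pairwise incongruent modulo $m$.

\begin{lem}[\cite{Zh}]\label{down}
The set $T$ is a downset: if $y\in T$, $x\in\N^d$ and $x\leq y$ coordinatewise, then $x\in T$.
\end{lem}
\begin{proof}
If $w(x)-m\in S$, then $w(y)-m\in S$; hence $w(x)\in\ap(S)$.
If $x'$ preceded $x$ and had the same weight, then $y-x+x'$ would precede $y$ and have the same weight.
\end{proof}

The next lemma is the usual count of differences for Sidon sets (compare \cite[Lemma 2.7]{Sv}).

\begin{lem}\label{sidon}
If $T$ contains all vectors of degree $k\geq 2$ supported on some $t$ coordinates, then
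$m\geq\binom{t+k-1}{k-1}+t\binom{t+k-2}{k-1}$.
\end{lem}
\begin{proof}
Let $X$ and $U$ consist of the vectors on these coordinates of degree at most $k-1$ and at most $1$, respectively.
Then $X+U\subseteq T$.
If $x-u$ and $x'-u'$ in $X-U$ have congruent weights, so have $x+u'$ and $x'+u$, which are therefore equal.
Thus $m\geq|X-U|$.
The set $X-U$ consists of $X$ and of the vectors $x-e_j$ with $x\in X$, $e_j\in U$ and $x_j=0$; counting them gives the bound.
\end{proof}

Let $T_k=\{x\in T:|x|=k\}$ and $\partial T_k=\{y-e_j: y\in T_k,\ y_j>0\}$, and put
\[ h_k=|T_k|,\qquad p_k=|\partial T_k|\leq h_{k-1}. \]
Given $i\geq1$, a positive integer $p$ has a unique expansion
$p=\binom{a_i}{i}+\dots+\binom{a_l}{l}$ with $a_i>\dots>a_l\geq l\geq 1$.
One sets $p\mac{i}=\binom{a_i+1}{i+1}+\dots+\binom{a_l+1}{l+1}$, an increasing function of $p$.
We shall need these values:
\begin{equation}\label{table}
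\begin{array}{c|cccccccccc}
p&1&2&3&4&5&6&7&8&9&10\\
p\mac{2}&1&2&4&5&7&10&11&13&16&20\\
p\mac{3}&1&2&3&5&6&7&9&10&12&15\\ \hline
p&11&12&13&14&15&16&17&18&19&20\\
p\mac{2}&21&23&26&30&35&36&38&41&45&50\\
p\mac{3}&16&17&19&20&22&25&26&28&31&35
\end{array}
\end{equation}
Every downset is the monomial basis of a standard graded algebra.
Macaulay's theorem (\cite{BH}, Theorem 4.2.10) and its condensed version for real arguments (\cite{El1}), applied to the downset generated by $T_k$, give the following.

\begin{prop}\label{macaulay}
Let $k\geq 2$ and $h_k>0$. Then:
\begin{itemize}
\item[(i)] $h_k\leq p_k\mac{k-1}$;
\item[(ii)] if $h_k=\binom{\xi+k-1}{k}$ with $\xi\geq 1$ real, then $p_k\geq\binom{\xi+k-2}{k-1}$.
\end{itemize}
\end{prop}

Iterating (ii) we get $h_i\geq\binom{\xi+i-1}{i}$ for all $i\leq k$, and hence
\begin{equation}\label{size}
m\geq\binom{\xi+k}{k}.
\end{equation}
For small $h_k$ we need the exact form (i).
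Put $N(i,\eta)=\sum_{j=0}^{\eta-1}\max\{i+1-j,\,0\}$.

\begin{lem}\label{thin}
Let $k\geq 2$.
\begin{itemize}
\item[(i)] If $h_k\leq\binom{k+2}{2}$ and $\eta=h_k-p_k\geq 1$, then $\eta\leq k+1$, $p_k\geq\eta(2k+1-\eta)/2$ and $h_k\geq N(k,\eta)$.
\item[(ii)] If $2\leq\eta\leq k+1$ and $h_k\geq N(k,\eta)$, then $h_i\geq N(i,\eta)$ for all $i\leq k$, and
\[ h_0+\dots+h_k\geq d-3+\sum_{j=0}^{\eta-1}\binom{k+2-j}{2}. \]
\end{itemize}
\end{lem}
\begin{proof}
Suppose $1\leq p<N(i,\eta)$.
Then $p<\binom{i+2}{2}$, so the expansion of $p$ consists of $\phi\leq i$ terms $i+1,i,\dots,i+2-\phi$, followed by terms $\binom{l}{l}$.
Since $N(i,\phi)\leq p$, we have $\phi<\eta$. Therefore
\begin{equation}\label{growth}
p\mac{i}=p+\phi\leq p+\min\{\eta-1,\,i\}.
\end{equation}

In (i), this and Proposition \ref{macaulay} force $p_k\geq N(k-1,\eta)$.
If $\eta>k+1$, then $h_k\geq\binom{k+1}{2}+k+2>\binom{k+2}{2}$, against the hypothesis.
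For $\eta\leq k+1$ we have $N(k-1,\eta)=\eta(2k+1-\eta)/2=N(k,\eta)-\eta$.

In (ii), note that $N(i+1,\eta)-N(i,\eta)=\min\{\eta,\,i+2\}$.
By \eqref{growth}, $h_i<N(i,\eta)$ would imply $h_{i+1}<N(i+1,\eta)$, which proves the first claim.
Now sum over $i$, using $h_1=d$ in place of $N(1,\eta)=3$.
\end{proof}

For $\eta=2,4,6$ the sum of binomial coefficients in (ii) equals, respectively,
\begin{equation}\label{sums}
(k+1)^2,\qquad 2k^2+2,\qquad 3k^2-6k+11.
\end{equation}
Finally, we describe the equality case of Macaulay's bound.

\begin{lem}\label{rigid}
If $h_k=p_k\mac{k-1}$ and $p_k\geq\binom{t+k-2}{k-1}$, where $k\geq2$ and $t\geq 1$, then $T_k$ contains all vectors of degree $k$ supported on some $t$ coordinates.
\end{lem}
\begin{proof}
In a polynomial ring in $d$ variables, let $I$ be generated by the monomials of degree $k-1$ whose exponents are not in $\partial T_k$.
Let $H$ be the Hilbert function of the quotient.
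Then $H(k-1)=p_k$, and no monomial with exponent in $T_k$ lies in $I$.
By Macaulay's theorem $H(k)=H(k-1)\mac{k-1}$, and these monomials are the only ones of degree $k$ outside $I$.
Since $I$ is generated in degree $k-1$, Gotzmann's persistence theorem (\cite{BH}, Theorem 4.3.3) gives $H(i+1)=H(i)\mac{i}$ for all $i\geq k-1$.
Hence $H(i)\geq\binom{t+i-1}{i}$ for these $i$, and the quotient has Krull dimension at least $t$.
The minimal primes of $I$ are generated by variables, so there are $t$ variables such that no monomial in them belongs to $I$.
\end{proof}

\section{Main Results}

We count the elements of $S$ below the conductor one residue class at a time.
For $x\in T$ write
\[ w(x)+m\,\delta(x)=c+r(x),\qquad 0\leq r(x)\leq m-1. \]
The \emph{depth} $\delta(x)\geq 0$ is the number of elements of $S\cap[0,f]$ congruent to $w(x)$, so $n=\sum_{x\in T}\delta(x)$.
As $g_{j+1}>m$, we have
\begin{equation}\label{drop}
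\delta(x)\geq\delta(x+e_j)+1\qquad\mbox{whenever } x+e_j\in T.
\end{equation}
The map $r$ is a bijection from $T$ to $\{0,\dots,m-1\}$.
It allows us to distribute the conductor over $T$ as well:
\begin{equation}\label{share}
c=\sum_{y\in T}q(y),\qquad\mbox{where } q(y)=\Big\lceil\frac{c-r(y)}{m}\Big\rceil.
\end{equation}

\begin{lem}\label{split}
There is a set $Y\subseteq T$ with $|Y|\leq m/2$ such that the following holds.
Let $y\in T$ be written as a sum $u_1+\dots+u_s$ of $s\geq0$ parts in $\N^d$, and put
\[ v=\delta(y)+\sum_{i=1}^s\big(\delta(y-u_i)-\delta(y)\big). \]
Then $q(y)-v\leq\max\{s-2,\,0\}$. If $s=3$ and $y\notin Y$, then $q(y)\leq v$.
\end{lem}
\begin{proof}
Let $r=r(y)$.
We have $m\,\delta(y-u_i)\geq c-w(y)+w(u_i)=m\,\delta(y)-r+w(u_i)$.
Summing over $i$ gives $mv\geq m\,\delta(y)+w(y)-sr=c-(s-1)r$, so
\[ v\geq\Big\lceil\frac{c-(s-1)r}{m}\Big\rceil. \]
Since $0\leq r<m$, the first claim follows.

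For the second, let $Y$ be the set of $y$ with $\lceil(c-2r(y))/m\rceil<q(y)$.
The two sides differ by at most $1$, so by \eqref{share}
\[ |Y|=c-\sum_{r=0}^{m-1}\Big\lceil\frac{c-2r}{m}\Big\rceil=m-1-\sum_{r=0}^{m-1}\Big\{\frac{2r-c}{m}\Big\}, \]
where braces denote the fractional part.
The last sum is $(m-1)/2$ for odd $m$, and at least $m/2-1$ for even $m$.
\end{proof}

We now introduce a gain and a cost. The gain is
\[ B=\sum_{x\in T}b(x)\delta(x),\qquad\mbox{where } b(x)=\sum_{j:\ x+e_j\notin T}(x_j+1). \]
The cost of a vector $y$ with $|y|\geq 4$ is $\gamma(y)=2$ if $y$ is a multiple of a unit vector, and
\[ \gamma(y)=\sum_{j=1}^d\min\{y_j,2\}-2 \]
otherwise. In both cases $\gamma(y)\leq|y|-2$.

\begin{prop}\label{key}
Every numerical semigroup satisfies
\begin{align}
W&\geq B-h_3-\sum_{y\in T,\ |y|\geq 4}\gamma(y),\label{first}\\
W&\geq B-\frac m2-d-2h_4-\sum_{y\in T,\ |y|\geq 5}\gamma(y).\label{second}
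\end{align}
\end{prop}
\begin{proof}
For each $j$, the downset $T$ is partitioned into \emph{$j$-lines} $L=\{z_0,\dots,z_\ell\}$.
Here $z_i=z_0+ie_j$, the $j$-th coordinate of $z_0$ is zero, and $z_\ell+e_j\notin T$.
Write $\delta_i=\delta(z_i)$ and $D(L)=\sum_{i=0}^\ell(\delta_i-\delta_\ell)$.
The sum of $(\ell+1)\delta_\ell$ over the lines of all $d$ directions is $B$. Hence
\begin{equation}\label{lines}
dn=B+\sum_L D(L).
\end{equation}
Call $L$ \emph{short} if $|z_\ell|\leq 3$, and \emph{long} otherwise.

We split each $y\in T$ as follows.
For every $j$ with $y_j>0$, we take $y_j$ parts equal to $e_j$ if the $j$-line through $y$ is short, and the single part $y_je_j$ if it is long.
Let $v(y)$ be the resulting number in Lemma \ref{split}.

Fix a $j$-line $L$, and add the terms $\delta(y-u)-\delta(y)$ over all $y\in L$ and all parts $u$ of $y$ in direction $j$.
If $L$ is short, the result is $\sum_{i=1}^\ell i(\delta_{i-1}-\delta_i)=D(L)$.
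If $L$ is long, it is
\[ \sum_{i=0}^\ell(\delta_0-\delta_i)=D(L)+\sum_{i=1}^{\ell-1}(\delta_0+\delta_\ell-\delta_i-\delta_{\ell-i}). \]
Since $z_0+z_\ell=z_i+z_{\ell-i}$, each term of the last sum is an integer equal to
\[ \frac{r(z_0)+r(z_\ell)-r(z_i)-r(z_{\ell-i})}{m}<2. \]
So that sum is at most the number of points of $L$ whose $j$-th coordinate is at least $2$.

Let $\lambda(y)$ be the number of indices $j$ such that $y_j\geq 2$ and the $j$-line through $y$ is long.
By \eqref{lines} we have shown that
$\sum_y v(y)\leq n+dn-B+\sum_y\lambda(y)$.
With \eqref{share} this becomes
\[ W\geq B-\sum_{y\in T}\epsilon(y),\qquad\mbox{where }\epsilon(y)=q(y)-v(y)+\lambda(y). \]
We bound $\epsilon(y)$ by means of Lemma \ref{split}.
\begin{itemize}
\item Let $|y|\geq 4$.
All lines through $y$ are long, so $y$ has one part for each nonzero coordinate.
Thus $\epsilon(y)\leq\gamma(y)$, and $\epsilon(y)\leq\gamma(y)-1$ if $y$ is a multiple of a unit vector.
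\item Let $|y|\leq 2$.
Then $\epsilon(y)\leq\lambda(y)$, which vanishes unless $y=2e_j$ and $4e_j\in T$.
In that case $\lambda(y)=1$, and $\epsilon(2e_j)+\epsilon(4e_j)\leq\gamma(4e_j)$.
\item Let $|y|=3$.
If $\lambda(y)=0$, then $y$ has three parts, so $\epsilon(y)\leq 1$, and $\epsilon(y)\leq 0$ for $y\notin Y$.
Otherwise $\lambda(y)=1$ and $y$ has at most two parts, so again $\epsilon(y)\leq 1$.
This second case requires that $y=3e_j$, or that $y=2e_j+e_i$ with $i\neq j$ and $3e_j+e_i\in T$.
\end{itemize}
Inequality \eqref{first} follows at once.
The last item also shows that the vectors of degree $3$ contribute at most $m/2+d$, plus the number of vectors $3e_j+e_i\in T$ with $i\neq j$.
These have $\gamma=1$, and all other vectors of degree $4$ have $\gamma=2$. This gives \eqref{second}.
\end{proof}

\begin{ex}
Take the semigroup $S=\langle 7,8,10,19\rangle$ considered in \cite{Sa}.
Here $c=14$ and $T=\{0,e_1,e_2,e_3,2e_1,e_1+e_2,2e_2\}$.
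The vectors $0,e_1,e_2$ have depths $2,1,1$, and the others have depth $0$.
Since $b(0)=0$ and $b(e_1)=b(e_2)=1$, we find $B=2=W$. So equality can hold in \eqref{first}.
\end{ex}

\begin{rem}\label{plan}
We shall compare gain and cost degree by degree. Put
\[ A=\sum_{j=1}^d b(e_j)\delta(e_j),\qquad B_k=\sum_{x\in\partial T_k}b(x). \]
The vectors in $\partial T_k$ have positive depth by \eqref{drop}, so
\begin{equation}\label{gain}
B\geq A+\sum_{k\geq 3}B_k.
\end{equation}
A vector $x$ of degree $k-1$ has $\sum_j(x_j+1)=d+k-1$.
For $x\in\partial T_k$, the terms with $x+e_j\in T$ add up in total to $\sum_{y\in T_k}|y|=kh_k$. Hence
\begin{equation}\label{Bk}
B_k=(d+k-1)p_k-kh_k.
\end{equation}
If $h_k=\binom{\xi+k-1}{k}$ with $\xi\geq1$, Proposition \ref{macaulay}(ii) then yields
\begin{equation}\label{Bxi}
B_k\geq(d-\xi)\binom{\xi+k-2}{k-1}=\frac{(d-\xi)k}{\xi+k-1}\,h_k.
\end{equation}
\end{rem}

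In the next four lemmas we assume that
\begin{equation}\label{hyp}
\nu\geq 5\qquad\mbox{and}\qquad m\leq\max\{\nu^2,\ \nu^3/10\}.
\end{equation}
The maximum is $\nu^2$ for $\nu\leq 10$, and $\nu^3/10$ for $\nu\geq 10$.
We begin with the degrees $k\geq 4$.

\begin{lem}\label{large}
If $k\geq 4$ and $h_k>\binom{k+2}{2}$, then $B_k\geq(k-2)h_k$.
\end{lem}
\begin{proof}
Write $h_k=\binom{\xi+k-1}{k}$, so that $\xi>3$.
By \eqref{Bxi} the claim holds as soon as
\[ \nu\geq\Theta(\xi):=2\xi+k-2-\frac{2(\xi-1)}{k}. \]

Suppose first that $\nu\geq 10$.
By \eqref{size} it is enough to show that $\Theta(\xi)^3\leq 10\binom{\xi+k}{k}$ for all $\xi\geq 3$.
At $\xi=3$ this reads $(k+4-4/k)^3\leq 10\binom{k+3}{3}$.
For $k=4,\dots,8$ the left side is at most $343$, $552$, $814$, $1135$, $1521$, and the right side is $350$, $560$, $840$, $1200$, $1650$.
For $k\geq 9$ we have $6(k+4)^3\leq 10(k+1)(k+2)(k+3)$, since this holds at $k=9$ and the ratio of the right side to the left increases with $k$.
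For larger $\xi$ we compare logarithmic derivatives. As $k\geq 4$ and $2\xi+k\geq 10$,
\[ \sum_{i=1}^k\frac1{\xi+i}\geq\frac{2k}{2\xi+k+1}\geq\frac{6}{2\xi+k-1}\geq\frac{3\,\Theta'(\xi)}{\Theta(\xi)}. \]

Now let $\nu\leq 9$.
Then $\binom{k+3}{3}\leq m\leq 81$, so $k$ is $4$ or $5$.
If $\nu=9$ and $\Theta(\xi)>9$, then $\xi>13/3$ for $k=4$ and $\xi>7/2$ for $k=5$.
In both cases \eqref{size} gives $m>85$, a contradiction.

Let $\nu\leq 8$ and $k=4$.
From $h_4\geq 16$ and \eqref{table} we get $h_3\geq p_4\geq 11$ and $h_2\geq 7$.
Thus $\nu^2\geq\nu+7+p_4+h_4\geq\nu+34$, and $\nu$ is $7$ or $8$.
By \eqref{Bk} we must show that $6h_4\leq(d+3)p_4$.
If this failed for $\nu=7$, we would have $h_4>3p_4/2$ and $p_4+h_4\leq 35$, so $p_4\leq 13$.
If it failed for $\nu=8$, we would have $h_4>5p_4/3$ and $p_4+h_4\leq 49$, so $p_4\leq 18$.
By \eqref{table}, both contradict $h_4\leq p_4\mac{3}$.

Finally let $\nu\leq 8$ and $k=5$.
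Since $h_5\geq 22$ and $15\mac{4}=21$, we get $h_4\geq p_5\geq 16$, $h_3\geq 11$ and $h_2\geq 7$.
Thus $\nu^2\geq\nu+18+p_5+h_5\geq\nu+56$.
This forces $\nu=8$, $p_5=16$ and $h_5=22$, and then $B_5=66=3h_5$.
\end{proof}

\begin{lem}\label{high}
For every $k\geq 4$ we have $B_k\geq\sum_{y\in T_k}\gamma(y)$.
If $\nu\geq 10$, then also $B_4\geq 2h_4$.
\end{lem}
\begin{proof}
By Lemma \ref{large} we may assume that $0<h_k\leq\binom{k+2}{2}$.
Let $\kappa$ be the largest of $2$ and the numbers $\gamma(y)$, $y\in T_k$; thus $\kappa\leq k-2$.
Put $\tau=d-1-\kappa$ and $\eta=h_k-p_k$.
Then $k\geq\nu-\tau$ and, by \eqref{Bk},
\begin{equation}\label{surplus}
B_k-\kappa h_k=\tau p_k-(k+\kappa)\eta.
\end{equation}
We first claim that
\begin{equation}\label{tau}
\tau\geq 0,\qquad \tau\geq 3\ \mbox{ if }\nu\geq 11,\qquad\tau\geq 4\ \mbox{ if }\nu\geq 13.
\end{equation}
This is clear if $\kappa=2$.
Otherwise choose $y\in T_k$ with $\gamma(y)=\kappa$.
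By Lemma \ref{down},
\[ m^2\geq\prod_j(y_j+1)^2\geq\prod_j3^{\min\{y_j,2\}}=3^{\kappa+2}=3^{\nu-\tau}. \]
Now \eqref{tau} follows from \eqref{hyp}, because $3^{\nu+1}>\nu^4$ for $\nu\geq 5$, $3^{\nu-2}>\nu^6/100$ for $\nu\geq 11$, and $3^{\nu-3}>\nu^6/100$ for $\nu\geq 13$.

If $\eta\leq 0$, then \eqref{surplus} is nonnegative.
Let $\eta\geq 1$.
By Lemma \ref{thin}(i) we have $\eta\leq k+1$ and $h_k\geq N(k,\eta)$, and \eqref{surplus} is nonnegative provided that
\[ \tau(2k+1-\eta)\geq 4k-4. \]
This holds if $\tau\geq 4$, if $\tau=3$ and $\eta\leq 5$, and if $\tau=2$ and $\eta\leq 3$.
In particular the second assertion is proved, since there $\tau=d-3\geq 6$.
Four cases remain. In each of them we bound $m$ from below by Lemma \ref{thin}(ii) and \eqref{sums}.
By \eqref{tau}, we have $m\leq\nu^2$ in the first three.
\begin{itemize}
\item $\tau\leq 1$ and $\eta\geq 2$.
Then $k\geq d$ and $m\geq(k+1)^2+d-3>\nu^2$, which is impossible.

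\item $\tau\leq 1$ and $\eta=1$. Here $p_k\geq k$.

If $p_k\geq 2k-1$, then $h_{k-1}\geq N(k-1,2)$, so $m\geq k^2+d-3+h_k\geq(k+1)^2$.
Hence $k\leq d$, so $\tau=1$, and \eqref{surplus} equals $p_k-k-\kappa>0$.

If $p_k\leq 2k-2$, then $p_k\mac{k-1}=p_k+1=h_k$.
By Lemma \ref{rigid}, $T_k$ contains the $k+1$ vectors of degree $k$ on some two coordinates, and their costs add up to $2k$.
Each of the other $p_k-k$ vectors costs at most $\kappa\leq d-1$.
As $d\geq 4$, the total cost is at most $(d-2)k+(d-1)(p_k-k)=B_k$.

\item $\tau=2$ and $\eta\geq 4$.
Then $d\geq 5$, $k\geq d-1$ and $m\geq 2k^2+d-1$.
This exceeds $\nu^2$ unless $d=5$ and $k=4$, when it equals $\nu^2$.
In that case all the bounds of Lemma \ref{thin} are attained, so $h_2=p_3=6$, $h_3=p_4=10$ and $h_4=14$.
By Lemma \ref{rigid}, $T_3$ is supported on three coordinates, so $T_4$ consists of $14$ of the $15$ vectors of degree $4$ on them.
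At least five of these have the form $3e_j+e_i$ and cost $1$.
The total cost is at most $23<24=B_4$.

\item $\tau=3$ and $\eta\geq 6$.
Then $6\leq d\leq 11$, $k\geq\max\{5,d-2\}$ and $m\geq 3k^2-6k+8+d$.
For $d=6,\dots,11$ this is at least $59$, $60$, $88$, $122$, $162$, $208$, while \eqref{hyp} allows at most $49$, $64$, $81$, $100$, $133$, $172$.
So $d=7$, and $k=5$ because $k\geq 6$ would give $m\geq 87$.
Thus $\eta=6$, $p_5=15$ and $h_5=21$.
By Lemma \ref{rigid}, $T_5$ consists of all vectors of degree $5$ on three coordinates.
Six of them cost $1$ and the others at most $3$, so the total cost is at most $51<60=B_5$.\qedhere
\end{itemize}
\end{proof}

We turn to degree $3$, which is responsible for the shape of the bound \eqref{hyp}.

\begin{lem}\label{cubiclarge}
If $\nu\geq 10$ and $h_3>0$, then $B_3>h_3$ or $B_3>m/2+d$.
\end{lem}
\begin{proof}
Write $h_3=\binom{\xi+2}{3}$ with $\xi\geq1$.
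If $\xi<(3d-2)/4$, then \eqref{Bxi} gives $B_3>h_3$.
Assume that $\xi\geq(3d-2)/4$, so that $\xi\geq 2d/3$.
By \eqref{size},
\[ (\xi+2)^3-(\xi+2)\leq 6m\leq 0.6\,\nu^3, \]
and since $\nu\geq 10$ this implies $\xi+2<0.85\,\nu$.
By \eqref{Bxi} we have $2B_3\geq(d-\xi)\xi(\xi+1)$, and the right side is decreasing for $\xi\geq 2d/3$. Therefore
\begin{align*}
2B_3&\geq(0.15\,\nu+1)(0.85\,\nu-2)(0.85\,\nu-1)\\
&=\frac{\nu^3}{10}+2d+\big(0.008375\,\nu^3+0.34\,\nu^2-4.25\,\nu+4\big).
\end{align*}
The last bracket equals $3.875$ at $\nu=10$ and increases afterwards. So $2B_3>m+2d$.
\end{proof}

\begin{lem}\label{cubicsmall}
If $\nu\leq 9$ and $h_3>0$, then $A+B_3\geq h_3$. The inequality is strict for $\nu\geq 6$.
\end{lem}
\begin{proof}
Put $\sigma=B_3-h_3=(d+2)p_3-4h_3$. We may assume that $\sigma\leq 0$.

Let $\mu=\binom{d+1}{2}-h_2$ be the number of vectors of degree $2$ outside $T$, and let $t$ be the number of coordinates occurring in $T_3$.
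We claim that
\begin{equation}\label{vertex}
A\geq 2\min\{\mu,t\}.
\end{equation}
Indeed, $A$ is the sum of $\delta(e_i)+\delta(e_j)$ over the vectors $e_i+e_j\notin T$ with $i\leq j$.
If all unit vectors have positive depth, then $A\geq 2\mu$.
If $\delta(e_j)=0$ for some $j$, then no $e_i+e_j$ belongs to $T$.
Since $\delta(e_i)\geq 2$ for each coordinate $i$ occurring in $T_3$, we then get $A\geq 2t$.

From $m\leq\nu^2$ we have $p_3+h_3\leq h_2+h_3\leq d(d+1)$.
Hence $\mu\geq h_3-\binom{d+1}{2}$ and
\[ \frac{(d+2)p_3}{4}\leq h_3\leq\min\big\{p_3\mac{2},\ d(d+1)-p_3\big\}. \]
In particular $p_3\leq 8,10,14,17,20$ for $d=4,5,6,7,8$, respectively, and all solutions can be read from \eqref{table}.

The pair $(p_3,h_3)=(6,10)$ occurs for $d=4$, and the pair $(10,20)$ for $d=5,6$.
Lemmas \ref{rigid} and \ref{sidon} give $m\geq 28$ for the first and $m\geq 55$ for the second, so both are excluded.
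The pair $(6,9)$ occurs for $d=4$ and has $\sigma=0$, as required.
The other solutions are these:
\[
\begin{array}{c|ccccccccccc}
d&4&4&5&5&5&6&6&7&7&7&8\\ \hline
p_3&7&8&9&10&10&13&14&15&15&16&20\\
h_3&11&12&16&18&19&26&28&34&35&36&50\\
\sigma&-2&0&-1&-2&-6&0&0&-1&-5&0&0\\
\mu\geq&1&2&1&3&4&5&7&6&7&8&14
\end{array}
\]
Here $h_3>10$, so $t\geq 4$.
By \eqref{vertex}, $A+\sigma\geq 2\min\{\mu,4\}+\sigma$.
This is nonnegative in the first column and positive in all the others.
\end{proof}

The main theorem now follows by adding up the degrees.

\begin{thm}\label{main}
If $\nu(S)^2\geq m(S)$ or $\nu(S)^3\geq 10\,m(S)$, then $S$ satisfies Wilf's conjecture.
If in addition $6\leq\nu(S)<m(S)$, then $f(S)+1<n(S)\nu(S)$.
\end{thm}
\begin{proof}
If $\nu\leq 4$, then $m\leq 16$ and Proposition \ref{known}(ii) applies.
So we may assume \eqref{hyp}.
By \eqref{first}, \eqref{gain} and Lemma \ref{high},
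\begin{equation}\label{final}
W\geq A+B_3-h_3.
\end{equation}
There are three cases.
\begin{itemize}
\item $h_3=0$.
Then $W\geq A\geq 0$.
Suppose that $\nu<m$ and $A=0$.
As $T_2\neq\emptyset$, some $e_i$ has positive depth, so $b(e_i)=0$ and $e_i+e_j\in T$ for all $j$.
Then every $e_j$ has positive depth, and in the same way $T$ contains all vectors of degree $2$.
Thus $m=\binom{d+2}{2}<d^2+d+1$, against Lemma \ref{sidon}.
Hence $W>0$ when $\nu<m$.

\item $h_3>0$ and $\nu\leq 9$.
Both assertions follow from \eqref{final} and Lemma \ref{cubicsmall}.

\item $h_3>0$ and $\nu\geq 10$.
By \eqref{second}, \eqref{gain} and Lemma \ref{high} we also have $W\geq B_3-m/2-d$.
Together with \eqref{final} and Lemma \ref{cubiclarge}, this gives $W>0$.\qedhere
\end{itemize}
\end{proof}

A first consequence extends the range $m\leq 19$ of \cite{BGOW,KS}, and removes the divisibility hypothesis from the main result of \cite{El3}.

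\begin{cor}\label{small}
Wilf's conjecture holds if $m(S)\leq 25$. It also holds if $5\nu(S)\geq m(S)$.
\end{cor}
\begin{proof}
For $\nu\leq 4$ use Proposition \ref{known}.
For $\nu\geq 5$ either hypothesis implies $\nu^2\geq m$.
\end{proof}

We end with the case of a fixed ratio between $m$ and $\nu$, studied in \cite{MS} and \cite{CMM}.

\begin{cor}\label{ratio}
Let $\rho=\lceil m(S)/\nu(S)\rceil$.
If $m(S)>\rho(\rho-1)$ or $m(S)\geq\sqrt{10}\,\rho^{3/2}$, then $S$ satisfies Wilf's conjecture.
\end{cor}
\begin{proof}
We have $\rho\nu\geq m$.
The first hypothesis gives $\nu\geq\rho$, so $\nu^2\geq m$.
The second gives $\nu^2\geq 10\rho$, so $\nu^3\geq 10m$.
\end{proof}

\end{document}
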